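\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\R{\mathbb R}
\def\cW{\mathcal W}
\def\rank{{\rm rank}}
\def\tr{{\rm tr}}
\def\df{{\rm df}}
\def\dist{{\rm dist}}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Matrix completion at the noise level:\\ sharp bounds outside an optimal number of entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an $m_1\times m_2$ matrix of rank $r$ from noisy entries, each observed with probability $p$. Klopp's upper bound for this problem scales with the larger of the noise level $\sigma$ and the sup-norm of the matrix. We show that the sup-norm matters on only $O(r(m_1+m_2)/p)$ entries. On all the other entries together, the squared error is $O(\sigma^2r(m_1+m_2)/p)$. Both bounds are optimal. They hold for every matrix of rank $r$, with no incoherence or boundedness condition, and they extend to arbitrary unknown sampling probabilities. Under uniform sampling we attain them in polynomial time, once $p\max(m_1,m_2)/r$ exceeds a polylogarithmic threshold.
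\end{abstract}

\section{Introduction}

In matrix completion one estimates a matrix $M_0\in\R^{m_1\times m_2}$ of small rank $r$ from a random set of noisy entries. Write $M=\max(m_1,m_2)$, $m=\min(m_1,m_2)$ and $d=m_1+m_2$. Suppose for now that each entry is seen with probability $p$, that the noise has level $\sigma$, and that the entries of $M_0$ are bounded by $a$.

Nuclear norm penalization is minimax optimal up to a logarithmic factor when $a$ and $\sigma$ are comparable \cite{KLT,NW}. Klopp \cite{Klopp} removed this factor. For bounded noise and $pM\geq\log d$, her iterative thresholding estimator satisfies
\begin{equation}\label{old}
\Vert\hat M-M_0\Vert_2^2\lesssim (a\vee\sigma)^2\,\frac{rM}{p}.
\end{equation}
Liu and Weng \cite{LW} later obtained bounds of this form for sampling with replacement. The lower bound in \cite{Klopp} has $a\wedge\sigma$ in place of $a\vee\sigma$. When the signal is much larger than the noise the two bounds are far apart, and \eqref{old} does not improve at all as $\sigma\to0$.

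An error proportional to $\sigma$ is known for incoherent, well conditioned matrices \cite{CCFMY}. For incoherent matrices the optimal sample size for exact recovery was found recently \cite{Hariri,Yan}. Without such conditions some entries cannot be recovered. We determine how many they are, and how well the others can be estimated.

\subsection{Contributions and Related Work}

We construct an estimator such that, for every matrix $M_0$ of rank at most $r$,
\begin{equation}\label{new}
\sum_{i,j}\min\big\{(\hat M-M_0)_{ij}^2,\ \sigma^2\big\}\lesssim\sigma^2\,\frac{rM}{p}.
\end{equation}
Thus $O(rM/p)$ entries have an error above $\sigma$, and the total squared error on the others is $O(\sigma^2rM/p)$. Neither bound can be improved. If $\Vert M_0\Vert_\infty\leq a$, truncating $\hat M$ at level $a$ gives back \eqref{old}. It also gives the minimax rate for every entrywise $\ell_\gamma$ loss with $\gamma\leq2$, including its dependence on $a$ and $\sigma$.

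We prove \eqref{new} for two estimators. Theorem \ref{thm_main} concerns a median of least squares fits. It covers every rank, every sample size and arbitrary unknown sampling probabilities, with exponentially high confidence, but the estimator is not computationally efficient. Theorem \ref{thm_poly} gives a polynomial-time algorithm for uniform sampling. It requires $pM/r$ to exceed a power of $\log(d+da/\sigma)$. No logarithm enters the error bound.

The closest earlier result is due to Kelner, Li, Liu, Sidford and Tian \cite[Theorem 1]{KLLST}. From $M^{1+o(1)}r$ observations, up to logarithmic factors, they complete any matrix of rank $r$ on $99\%$ of its rows and columns. Their algorithm is much faster than ours and allows arbitrary noise. Its error bound is the Frobenius norm of the whole noise matrix, so for independent noise the squared error is $\sigma^2m_1m_2$ rather than $\sigma^2rM/p$. Moreover, no guarantee that discards whole rows and columns can give \eqref{new}. By Theorem \ref{thm_lower}, it must discard more entries by a factor of order $\log(pm)$.

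Our proofs use several known ideas. Srebro, Alon and Jaakkola \cite{SAJ} applied Warren's theorem on sign patterns to low rank matrices. Voting over subsamples is known to remove logarithms in binary classification \cite{Larsen}. From that literature we adapt the dyadic decomposition of \cite{AHLZ} and the forward and backward martingales of \cite{ACSZ}. Learning a covariance matrix for the columns goes back to \cite{TB,AEP,XW}, and our updates are the matrix exponentiated gradient steps of \cite{TRW}. The main new ingredient is Lemma \ref{lem_learn}. For an arbitrary matrix of rank $r$, it learns a covariance that explains almost all columns and has only $O(r)$ degrees of freedom on a random sample of rows.

\subsection{Organisation of the paper}

Section \ref{sec_prelim} gives the model and the notation. Section \ref{sec_median} treats arbitrary sampling, Section \ref{sec_algo} the polynomial-time algorithm, and Section \ref{sec_lower} the lower bounds. Proofs are in the Appendix.

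\section{Preliminaries}\label{sec_prelim}

\subsection{Model and sampling scheme}

Let $X=M_0+E$, where $\rank(M_0)\leq r$, $1\leq r\leq m$ and $E=(\xi_{ij})$. Each index $(i,j)$ belongs to a random set $\Omega$ with probability $\pi_{ij}\in[0,1]$, independently of the other indices and of $E$. We observe $\Omega$ and the entries of $X$ in $\Omega$.

\begin{Assumption}\label{noise}
The $\xi_{ij}$ are independent, and $\bE e^{t\xi_{ij}}\leq e^{t^2\sigma^2/2}$ for all $t\in\R$, where $\sigma>0$ is known.
\end{Assumption}

The noise is then centered, with variance at most $\sigma^2$. Gaussian noise is allowed. Centered noise bounded by $b$, as in \cite{Klopp}, is allowed with $\sigma=b$. Without noise, any $\sigma>0$ can be used.

\subsection{Notation}

\begin{itemize}
\item $\Vert B\Vert_2$ is the Frobenius (or Euclidean) norm, $\Vert B\Vert$ the operator norm, $\Vert B\Vert_\infty$ the largest absolute entry, and $s_k(B)$ the $k$-th singular value. We put $\Vert B\Vert^2_{L_2(\Pi)}=\sum\pi_{ij}B_{ij}^2$.
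\item $B_A$ equals $B$ on the index set $A$ and zero elsewhere. $T_a(B)$ is the entrywise truncation of $B$ to $[-a,a]$. The order $\preceq$ is the semidefinite order.
\item $\ell(t)=t^2\wedge1$. Note that $\ell(t+t')\leq2\ell(t)+2\ell(t')$.
\item $C$ and $c$ are positive absolute constants that may change from line to line.
\end{itemize}

\section{The Median Estimator}\label{sec_median}

\subsection{Estimator}

Let $\kappa$ be a large absolute constant, fixed in Appendix \ref{app_main}. For a set of indices $A$, let $\hat M^A$ be a measurable function of $X_A$ that minimizes
\begin{equation}\label{pls}
\Vert(X-B)_A\Vert_2^2+\kappa\,\sigma^2d\ \rank(B)
\end{equation}
over all matrices $B$, up to an additive error $\sigma^2$. The tolerance is needed because the infimum may not be attained.

Draw $s$ uniformly from $[1/2,1]$, and form $\Omega'$ by keeping each element of $\Omega$ independently with probability $s/2$. We define $\hat M_{ij}$ as the smallest median of the conditional law of $\hat M^{\Omega'}_{ij}$ given the observations. This estimator uses only $\sigma$. It does not use $r$, the $\pi_{ij}$ or a bound on the entries.

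\subsection{Upper bound on the estimation error}

The following theorem is proven in Appendix \ref{app_main}.

\begin{Theorem}\label{thm_main}
Let Assumption \ref{noise} hold. For any $(\pi_{ij})$ and any $M_0$ of rank at most $r$, with probability at least $1-e^{-rd}$,
\[
\sum_{i,j}\pi_{ij}\min\big\{(\hat M-M_0)_{ij}^2,\ \sigma^2\big\}\leq C\sigma^2\,rd.
\]
\end{Theorem}

Let $\mathcal B$ be the set of entries where the error exceeds $\sigma$. The theorem says that
\[
\sum_{(i,j)\in\mathcal B}\pi_{ij}\leq Crd\qquad\text{and}\qquad\sum_{(i,j)\notin\mathcal B}\pi_{ij}(\hat M-M_0)^2_{ij}\leq C\sigma^2rd.
\]
If $\Vert M_0\Vert_\infty\leq a$, truncation increases no error and makes every error at most $2a$. Using this on $\mathcal B$, and Jensen's inequality off $\mathcal B$, we get the following.

\begin{Corollary}\label{cor}
Suppose also that $\Vert M_0\Vert_\infty\leq a$. On the event of Theorem \ref{thm_main},
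\begin{equation}\label{cor1}
\Vert T_a(\hat M)-M_0\Vert^2_{L_2(\Pi)}\leq C(a\vee\sigma)^2\,rd.
\end{equation}
If moreover all $\pi_{ij}\geq p$, then for every $0<\gamma\leq2$,
\begin{equation}\label{cor2}
\frac1{m_1m_2}\sum_{i,j}\big|(T_a(\hat M)-M_0)_{ij}\big|^\gamma\leq C\left\{\Big(a\wedge\sigma\sqrt{\frac r{pm}}\Big)^\gamma+a^\gamma\frac r{pm}\right\}.
\end{equation}
\end{Corollary}

\begin{remark}
{\rm Theorem 5 of \cite{Klopp} assumes that all $\pi_{ij}\geq p$, that the row and column sums of $(\pi_{ij})$ are at most $L$, and that the noise has variance $\sigma_0^2$ and is bounded by $b$. With probability $1-8/d$, it bounds the squared $L_2(\Pi)$ error by
\[
Cp^{-1}r\big\{(a\vee\sigma_0)^2L+a^2\log m+b^2\log d\big\}.
\]
Since $L/p\geq M$, the bound \eqref{cor1} is at least as strong whenever $b\lesssim a\vee\sigma_0$. It also implies the bounds of Corollaries 6 and 7 there, which are stated with $a\vee b$. We do not separate the variance from the sub-Gaussian constant.

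The gain for small noise is visible in \eqref{cor2}. The mean absolute error is of order at most $\sigma\sqrt{r/(pm)}+ar/(pm)$, while \eqref{old} gives only $(a\vee\sigma)\sqrt{r/(pm)}$.}
\end{remark}

\section{The Covariance Learning Algorithm}\label{sec_algo}

In this section $\pi_{ij}=p$ and $\Vert M_0\Vert_\infty\leq a$, and $p,r,a$ are known. Known probabilities $\pi_{ij}\geq p$ reduce to this case by discarding observations at random. We set
\[
\Lambda=\log^2(d)\,\log(d+da/\sigma).
\]
In describing the algorithm we rescale the data so that $\sigma=1$.

\subsection{Algorithm}

Let $x_j$ and $y_j$ be the $j$-th columns of $M_0$ and $X_\Omega$, and let $\omega_j$ be the set of rows observed in column $j$. For a positive definite $m_1\times m_1$ matrix $K$ and a set of rows $\omega$, let $K^\omega$ be the inverse of the principal submatrix of $K$ on $\omega$, padded with zeros. Given $K\succeq I$, we estimate a column by the Gaussian regression formula
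\begin{equation}\label{gp}
\hat x=(K-I)K^\omega y.
\end{equation}
Let $\omega$ contain each row independently with probability $p$. Put $\mu=p/4096$, $R=4000\,r$ and
\[
H(K)=\bE K^\omega,\qquad \df(K)=\tr\big(pI-H(K)\big),\qquad q_K(x)=x^T\big(H(K)+\mu K^{-1}\big)x.
\]
Here $q_K(x)$ measures the bias of \eqref{gp}. The number of degrees of freedom $\df(K)$ controls both its variance and the number of entries that it cannot predict.

\begin{lemma}\label{lem_gp}
For a fixed $K\succeq I$ and a fixed column $x$, the estimate \eqref{gp} satisfies
\[
\bE\sum_i\ell(\hat x_i-x_i)\leq Cp^{-1}\{q_K(x)+\df(K)\}.
\]
\end{lemma}

We therefore look for a $K$ with $\df(K)=O(r)$ and with small $q_K(x_j)$ for most $j$. The algorithm replaces $H(K)$ by an average $\hat H(K)$ of $K^\omega$ over $N_0$ simulated sets $\omega$. It needs the accuracy
\begin{equation}\label{mc}
\big\Vert K^{1/2}\big(\hat H(K)-H(K)\big)K^{1/2}\big\Vert\leq\mu/d.
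\end{equation}
As $K^{1/2}K^\omega K^{1/2}$ is an orthogonal projector, Chebyshev's inequality for the Frobenius norm shows that \eqref{mc} fails with probability at most $d^3/(N_0\mu^2)$. We take $N_0$ so that these probabilities, over all calls, add up to at most $0.01$.

\medskip\hrule\smallskip
\noindent Algorithm 1
\smallskip\hrule\smallskip

\noindent Input: a sequence of $n$ observed columns, a nonzero subspace $\cW\subset\R^{m_1}$ and a number $\nu$. Put $S=\lceil16\log(\nu)\log(d+da)\rceil$, $n_0=\lfloor n/(2S)\rfloor$ and $K_0=I$.
\begin{itemize}
\item[1.] For $s=0,\dots,2S-1$, with $K=K_s$:
\begin{itemize}
\item[(a)] Put $G=\hat H(K)+\mu K^{-1}$. Choose $A$ with range $\cW$ and $A^TGA=I$.
\item[(b)] For $t=1,\dots,n_0$, take the next unused column $(\omega,y)$ and compute
\begin{gather*}
W_t=\frac{\exp(\sum_{u<t}D_u)}{\tr\exp(\sum_{u<t}D_u)},\qquad B_t=R\,AW_tA^T,\qquad z_t=(K+B_t)^\omega y,\\
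g_t=A^Tz_t,\qquad\theta_t=\frac{\nu}{\nu+z_t^TB_tz_t+\mu\Vert g_t\Vert_2^2},\qquad D_t=\frac\mu\nu\,\theta_tg_tg_t^T.
\end{gather*}
Let $\bar B$ be the average of $B_1,\dots,B_{n_0}$.
\item[(c)] Let $P$ be the spectral projector of $K^{1/2}GK^{1/2}$ for the eigenvalues at most $32\mu$. Put $B_0=32K^{1/2}PK^{1/2}$.
\item[(d)] Put $K_{s+1}=\frac12(I+K+B_0+\bar B)$.
\end{itemize}
\item[2.] Output $K_s$ for $s$ drawn uniformly from $\{S,\dots,2S-1\}$.
\end{itemize}
\hrule\medskip

Step (b) enlarges $K$ in directions that reduce the observed residuals. Step (c) enlarges it in directions that a random sample of rows hardly sees. The factor $1/2$ in step (d) stops the degrees of freedom from accumulating.

\begin{lemma}\label{lem_learn}
Fix $\cW$, a number $\nu\geq R+p\dim\cW$ and a set of columns. Draw $n+1$ of these columns uniformly without replacement, where $n\geq2S$. Run Algorithm 1 on the first $n$, with matrices $\hat H$ satisfying \eqref{mc}. Let $K$ be the output and let $x$ be the column of $M_0$ drawn last. Then $\bE\,\df(K)\leq Cr$ and
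\[
\bE\big[q_K(x)\wedge\nu\big]\leq C\left\{r+\frac{r\nu S\log d}{pn}+\bE\big[\big(p\,\dist^2(x,\cW)\big)\wedge\nu\big]\right\}.
\]
\end{lemma}

With $\cW=\R^{m_1}$, the middle term can be too large by a factor $\Lambda$. So we run Algorithm 1 twice, and reduce the dimension in between by truncating a singular value decomposition. Let $k=\lceil C_1r\Lambda/p\rceil$, where $C_1$ is a large absolute constant.

\medskip\hrule\smallskip
\noindent Algorithm 2
\smallskip\hrule
\begin{itemize}
\item[1.] If $m_2\leq k$, put $\hat M^{\rm col}=0$. Otherwise order the columns at random, cut them into groups $J_1,\dots,J_4$ whose sizes differ by at most one, and do the following.
\begin{itemize}
\item[(a)] Run Algorithm 1 on $J_1$ with the subspace $\R^{m_1}$ and $\nu_1=R+pM$. Call the output $K$.
\item[(b)] Obtain $N$ from $\hat H(K)$ by inverting the eigenvalues that are at least $p/2$ and setting the others to zero. Let $Z$ have columns $K^{\omega_j}y_j$, $j\in J_2$. Let $\cW$ be spanned by $\ker N$ and the first $k$ left singular vectors of $NZ$ (all of them, if there are fewer).
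\item[(c)] Run Algorithm 1 on $J_3$ with $\cW$ and $\nu_2=R+p\dim\cW+pM/\Lambda$. Call the output $K'$.
\item[(d)] Estimate the columns in $J_4$ by \eqref{gp}, using $K'$.
\end{itemize}
Repeat (a)--(d) for the three other cyclic shifts of the groups. This gives an estimate $\hat M^{\rm col}$ of all the columns.
\item[2.] Obtain $\hat M^{\rm row}$ in the same way, with rows and columns exchanged.
\item[3.] Let $u_i$ and $v_j$ be the row and column sums of the matrix with entries $\ell(\hat M^{\rm col}_{ij}-\hat M^{\rm row}_{ij})$. Output $\tilde M_{ij}=\hat M^{\rm col}_{ij}$ if $v_j\leq u_i$, and $\tilde M_{ij}=\hat M^{\rm row}_{ij}$ otherwise.
\end{itemize}
\hrule\medskip

\subsection{Upper bound on the estimation error}

The next theorem is proven in Appendix \ref{app_poly}.

\begin{Theorem}\label{thm_poly}
Let Assumption \ref{noise} hold, with $\pi_{ij}=p$, $\Vert M_0\Vert_\infty\leq a$ and $pM\geq r\Lambda^2$. With probability at least $0.9$, the output of Algorithm 2 satisfies
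\[
\sum_{i,j}\min\big\{(\tilde M-M_0)_{ij}^2,\ \sigma^2\big\}\leq C\sigma^2\,\frac{rM}p.
\]
The number of arithmetic operations and spectral decompositions is polynomial in $d$ and $\log(1+a/\sigma)$.
\end{Theorem}

On this event the bounds of Corollary \ref{cor} hold for $T_a(\tilde M)$.

\begin{remark}
{\rm The level $0.9$ can be replaced by any fixed number below one by changing the constants. Theorem \ref{thm_poly} falls short of Theorem \ref{thm_main} in its confidence level, in needing $p$, $r$ and $a$, and in the condition $pM\geq r\Lambda^2$. We do not know whether \eqref{new} can be attained in polynomial time in the remaining window $r\leq pm\leq pM<r\Lambda^2$.}
\end{remark}

\section{Minimax Lower bounds}\label{sec_lower}

Let $\mathcal A(r,a)$ be the set of matrices of rank at most $r$ with entries in $[-a,a]$. The next theorem treats the two parts of \eqref{new} separately. It is proven in Appendix \ref{app_lower}, with block matrices similar to those of \cite{KLT,Klopp}.

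\begin{Theorem}\label{thm_lower}
Let $\pi_{ij}=p$ with $r/m\leq p\leq1/2$, let the noise be i.i.d.\ $\mathcal N(0,\sigma^2)$, and let $a>0$. For any estimator, each of the following events has probability at least $c$ under some $M_0\in\mathcal A(r,a)$.
\begin{itemize}
\item[(i)] At least $c\,rM/p$ entries have an error of at least $a$.
\item[(ii)] At least $c\,m_1m_2$ entries have an error of at least $a\wedge\frac\sigma2\sqrt{r/(pm)}$.
\item[(iii)] Every union of rows and columns that covers all errors of size at least $a$ contains at least $c\,rM\log(pm)/p$ entries. Here we assume in addition that $pm\geq C$ and $pm\geq r\log(pm)$.
\end{itemize}
Parts (i) and (iii) also hold without noise.
\end{Theorem}

By (i), the number of exceptional entries in Theorems \ref{thm_main} and \ref{thm_poly} is optimal. By (ii), so is the error on the other entries, even if a small constant fraction of all entries could be ignored. Together they show that, for $r/m\leq p\leq1/2$, the right side of \eqref{cor2} is the minimax rate for all $a$, $\sigma$ and $0<\gamma\leq2$.

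\appendix

\section{Proof of Theorem \ref{thm_main}}\label{app_main}

We take $\sigma=1$ and write $e$ for an index $(i,j)$.

1. For an index set $A$ and an integer $k\geq1$, put
\[
w_k(A)=\sup\{\langle E,B_A\rangle:\ \rank(B)\leq k,\ \Vert B_A\Vert_2\leq1\}.
\]

\begin{lemma}\label{lem_width}
There is an absolute constant $C_0$ such that, for every fixed $A$, $k$ and $u\geq0$, we have $\bP\{w_k(A)^2>C_0(kd+u)\}\leq2e^{-u}$.
\end{lemma}

The proof is in Appendix \ref{app_width}. Put $v(A)=\max_k(w_k(A)^2-2C_0kd)_+$. A union bound gives $\bP\{v(A)>C_0u\}\leq e^{-u}$, and hence
\begin{equation}\label{v}
\bE\exp\{v(A)/(2C_0)\}\leq2.
\end{equation}
Let $\Delta=\hat M^A-M_0$ and $\hat k=\rank(\hat M^A)$. Comparing \eqref{pls} at $\hat M^A$ and at $M_0$ gives
\begin{align*}
\Vert\Delta_A\Vert_2^2+\kappa d\hat k&\leq2w_{\hat k+r}(A)\Vert\Delta_A\Vert_2+\kappa dr+1\\
&\leq\tfrac12\Vert\Delta_A\Vert_2^2+4C_0(\hat k+r)d+2v(A)+\kappa dr+1.
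\end{align*}
With $\kappa=4C_0+1$ we obtain
\begin{equation}\label{insample}
\Vert(\hat M^A-M_0)_A\Vert_2^2+d\ \rank(\hat M^A)\leq C\{rd+v(A)\}.
\end{equation}

2. Condition on $E$, so that $\hat M^A$ is a fixed matrix for each $A$. Put $\ell_e(A)=\ell((\hat M^A-M_0)_e)$. Let $A'$ keep each element of $A$ independently with probability $1/2$, and let $\bP'$ and $\bE'$ refer to this choice only. For every index $e$ define
\[
\varphi_e(A)=\int_0^1\big(\bP'\{\ell_e(A')>u\}\big)^2\,du\ \in[0,1].
\]
Given the event $e\notin A'$, which has probability at least $1/2$, the set $A'$ is a random half of $A\setminus e$. Therefore
\begin{equation}\label{loo}
\varphi_e(A\setminus e)\leq4\varphi_e(A).
\end{equation}

\begin{lemma}\label{lem_trans}
For every $A$ we have $\sum_{e\in A}\varphi_e(A)\leq C\{rd+\bE'v(A')\}$.
\end{lemma}

The proof is in Appendix \ref{app_trans}.

3. Attach independent uniform variables $\tau_e\in[0,1]$ to the indices, and put $\Omega_s=\{e\in\Omega:\tau_e\leq s\}$. Then $\Omega'$ can be generated as a random half of $\Omega_s$, with $s$ uniform in $[1/2,1]$. Define
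\begin{gather*}
F_{\rm out}=\int_{1/2}^1\sum_{e\notin\Omega_s}\pi_e\varphi_e(\Omega_s)\,ds,\qquad F_{\rm in}=\int_{1/2}^1\sum_{e\in\Omega_s}\varphi_e(\Omega_s)\,ds,\\
J=\sum_{e\in\Omega,\ \tau_e>1/2}\varphi_e(\Omega_{\tau_e}\setminus e).
\end{gather*}
If $\ell((\hat M-M_0)_e)>u$, then $\bP\{\ell_e(\Omega')>u\mid\Omega,E\}\geq1/2$, because $\hat M_e$ is a median. We square this inequality, integrate over $u$ and apply Jensen's inequality. This gives
\[
\ell\big((\hat M-M_0)_e\big)\leq8\,\bE\Big[\int_{1/2}^1\varphi_e(\Omega_s)\,ds\ \Big|\ \Omega,E\Big].
\]
Hence the loss $\mathcal L=\sum_e\pi_e\ell((\hat M-M_0)_e)$ satisfies
\begin{equation}\label{loss}
\mathcal L\leq8\,\bE[F_{\rm out}+F_{\rm in}\mid\Omega,E].
\end{equation}

4. We use the exponential supermartingale of a jump process. Suppose that jumps of type $e$ occur at rate $\lambda_e(s)$ and carry bounded predictable marks $f_e(s)$. Then
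\[
\bE\exp\Big\{\sum_{\rm jumps}f_e-\int\sum_e\lambda_e(s)\big(\exp f_e(s)-1\big)\,ds\Big\}\leq1.
\]
As $s$ increases, an index $e\notin\Omega_s$ is added at rate $\pi_e/(1-s\pi_e)\geq\pi_e$. Take the marks $-\varphi_e(\Omega_{s-})$. Since $1-\exp(-t)\geq t/2$ on $[0,1]$, we get
\[
\bE\exp(F_{\rm out}/2-J)\leq1.
\]
As $s$ decreases from $1$ to $1/2$, an index $e\in\Omega_s$ is removed at rate $1/s\leq2$. Take the marks $\varphi_e(\Omega_s\setminus e)$. Since $\exp(t)-1\leq2t$ on $[0,1]$, we get from \eqref{loo} that
\[\bE\exp(J-16F_{\rm in})\leq1.
\]
Finally, $\Omega'$ is independent of $E$. So Lemma \ref{lem_trans}, Jensen's inequality and \eqref{v} give $\bE\exp(cF_{\rm in})\leq\exp(Crd)$. Write
\[
F_{\rm out}+F_{\rm in}=2(F_{\rm out}/2-J)+2(J-16F_{\rm in})+33F_{\rm in}.
\]
H\"older's inequality and \eqref{loss} yield $\bE\exp(c\mathcal L)\leq\exp(Crd)$ for a smaller $c$. Markov's inequality completes the proof.

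\section{Proof of Theorem \ref{thm_poly}}\label{app_poly}

We take $\sigma=1$. In the analysis we replace $\hat H$ by $H$ whenever \eqref{mc} fails. This changes the output with probability at most $0.01$.

Each run of Algorithm 1 has $\nu\leq Cd$, so that $S\log d\leq C\Lambda$. Also $1/p\leq CM$. These two bounds give the claimed running time. For $C_1$ large, $m_2>k$ implies that every group has at least $2S$ columns.

We will use the formula
\begin{equation}\label{var}
x^TK^\omega x=\max\{2z^Tx-z^TKz:\ z\text{ is supported in }\omega\}.
\end{equation}
It shows that $x^TK^\omega x$ and $q_K(x)$ are convex, nonincreasing and homogeneous of degree $-1$ in $K$. Writing $I_\omega$ for the coordinate projector, we have for $K\succeq I$
\begin{equation}\label{facts}
K^\omega\preceq K^{-1},\qquad K^\omega KK^\omega=K^\omega,\qquad(K^\omega)^2\preceq K^\omega\preceq I_\omega.
\end{equation}

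Suppose $m_2>k$. We show that, with probability at least $0.99$, one pass through (a)--(d) has total $\ell$-loss at most $CrM/p$ on the columns of $J_4$, apart from at most $Cr\Lambda/p$ of them. We apply Markov's inequality a bounded number of times, with constants large enough that the failure probabilities add up to at most $0.01$.

1. We have $\nu_1\leq CpM$. By Lemma \ref{lem_learn} and Markov's inequality,
\[
\df(K)\leq Cr,\qquad\sum_{j\notin J_1}q_K(x_j)\wedge\nu_1\leq CrM\Lambda.
\]
Condition on $J_1$ and $K$, and write $H=H(K)$. Let $\mathcal J$ be the set of $j\notin J_1$ with $q_K(x_j)\leq\nu_1$. For $C_1$ large, at most $k/2$ columns lie outside $J_1\cup\mathcal J$.

By \eqref{mc} we have $\Vert\hat H-H\Vert\leq p/4$. So $\dim\ker N$ is at most the number of eigenvalues of $pI-H\succeq0$ above $p/4$. This number is at most $4\,\df(K)/p\leq k$. Thus $\dim\cW\leq2k$.

2. We bound $s_{k+1}(NZ)$. With $z_j=K^{\omega_j}y_j$ and $\xi_j$ the $j$-th column of $E$,
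\[
z_j=I_{\omega_j}\xi_j+z_j',\qquad z_j'=K^{\omega_j}x_j-(I_{\omega_j}-K^{\omega_j})\xi_j.
\]
By \eqref{facts}, $\bE\Vert z_j'\Vert_2^2\leq q_K(x_j)+\df(K)$. Hence $\sum_{j\in J_2\cap\mathcal J}\Vert z_j'\Vert_2^2\leq CrM\Lambda$, by Markov's inequality.

For the first term we use the bound of Bandeira and van Handel \cite[Corollary 3.3]{BvH}, applied to the self-adjoint dilation. It states that $\bE[\Vert E_\Omega\Vert\mid\Omega]\leq C\sqrt{n_*+\log d}$, where $n_*$ is the largest number of observations in a row or column. Chernoff's bound gives $\bE n_*\leq C(pM+\log d)$, and $\log d\leq CpM$. So the matrix with columns $I_{\omega_j}\xi_j$, $j\in J_2$, has norm at most $C\sqrt{pM}$, again by Markov's inequality.

The columns $z_j'$ with $j\notin\mathcal J$ form a matrix of rank at most $k/2$. By Weyl's inequality,
\[
s_{k+1}(Z)\leq C\sqrt{pM}+\sqrt{2CrM\Lambda/k}\leq C\sqrt{pM}.
\]
Since $\Vert N\Vert\leq2/p$, we get $s_{k+1}(NZ)\leq C\sqrt{M/p}$.

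3. We show that $\cW$ nearly contains the columns in $\mathcal J$. Let $X_0$ be the matrix with columns $x_j$, $j\in\mathcal J$. Let $V$ have at most $r$ orthonormal columns spanning its row space, and denote the rows of $V$ by $V_j^T$. Let $\tilde Z$ have columns $\mathbf 1_{\{j\in J_2\}}z_j$, $j\in\mathcal J$. Put $\gamma=|J_2|/(m_2-|J_1|)\geq1/4$. Then
\[
(\tilde Z-\gamma HX_0)V=\sum_{j\in\mathcal J}\mathbf 1_{\{j\in J_2\}}(z_j-Hx_j)V_j^T+\sum_{j\in\mathcal J}\big(\mathbf 1_{\{j\in J_2\}}-\gamma\big)Hx_jV_j^T.
\]
The vectors $z_j-Hx_j$ are centered, independent, and independent of $J_2$. The covariance matrix of the indicators is at most $I$. Therefore
\[
\bE\Vert(\tilde Z-\gamma HX_0)V\Vert_2^2\leq\sum_{j\in\mathcal J}\Vert V_j\Vert_2^2\,\bE\Vert z_j\Vert_2^2\leq r(\nu_1+pm_1)\leq CrpM.
\]
Let $Q$ be the orthogonal projector onto $\cW^\perp$. Then $\Vert QN\tilde Z\Vert\leq s_{k+1}(NZ)$. As $X_0=X_0VV^T$, Markov's inequality gives
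\[
\gamma\Vert QNHX_0\Vert_2\leq\sqrt r\,s_{k+1}(NZ)+\frac2p\Vert(\tilde Z-\gamma HX_0)V\Vert_2\leq C\sqrt{rM/p}.
\]
For any $x$ we have $x-N\hat Hx\in\ker N\subset\cW$, so $Qx=QN\hat Hx$. For $j\in\mathcal J$, \eqref{mc} gives
\[
\Vert N(\hat H-H)x_j\Vert_2^2\leq\frac{4\mu^2}{p^2d^2}\,x_j^TK^{-1}x_j\leq\frac{\nu_1}{pd^2}\leq\frac Cd.
\]
We conclude that
\begin{equation}\label{capture}
p\sum_{j\in\mathcal J}\dist^2(x_j,\cW)\leq CrM.
\end{equation}

4. Condition on $J_1$, $J_2$ and everything computed so far. The remaining columns are still in uniformly random order, and their observations have not been used. Since $\dim\cW\leq2k$ and $r\Lambda\leq pM/\Lambda$, we have $pM/\Lambda\leq\nu_2\leq CpM/\Lambda$. Lemma \ref{lem_learn} and \eqref{capture} give $\bE\,\df(K')\leq Cr$ and
\[
\bE\sum_{j\in J_4}q_{K'}(x_j)\wedge\nu_2\leq C\Big\{rm_2+\frac{r\nu_2\Lambda}p+rM+k\nu_2\Big\}\leq CrM.
\]
So the expected number of $j\in J_4$ with $q_{K'}(x_j)>\nu_2$ is at most $Cr\Lambda/p$. The observations in $J_4$ are independent of $K'$. By Lemma \ref{lem_gp}, the expected loss on the other columns of $J_4$ is at most $CrM/p$. Markov's inequality proves the claim.

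5. There are at most eight passes. Put $b=Cr\Lambda/p$ and $\mathcal E=CrM/p$. With probability at least $0.92$, the loss of $\hat M^{\rm col}$ is at most $\mathcal E$ outside a set $J_0$ of at most $b$ columns, and the loss of $\hat M^{\rm row}$ is at most $\mathcal E$ outside a set $I_0$ of at most $b$ rows. This is trivially true when $m_2\leq k$, respectively $m_1\leq k$.

Put $\delta_{ij}=\ell(\hat M^{\rm col}_{ij}-\hat M^{\rm row}_{ij})$, and consider the entries with $v_j\leq u_i$. Those with $j\notin J_0$ contribute at most $\mathcal E$ to the loss of $\tilde M$. Those in $I_0\times J_0$ contribute at most $b^2$. The rest contribute at most
\[
2\mathcal E+2\sum_{j\in J_0}\ \sum_{i\notin I_0,\ u_i\geq v_j}\delta_{ij}.
\]
The inner sum is at most $v_j$, and also at most its number of terms. For $i\notin I_0$ we have $u_i\leq b+\epsilon_i$, where $\epsilon_i=\sum_{j\notin J_0}\delta_{ij}$ and $\sum_{i\notin I_0}\epsilon_i\leq4\mathcal E$. If $v_j>2b$, every term has $\epsilon_i\geq v_j/2$, so there are at most $8\mathcal E/v_j$ terms. Thus the inner sum is at most $2b+\sqrt{8\mathcal E}$.

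The entries with $v_j>u_i$ are treated symmetrically. The total loss is at most $C(\mathcal E+b^2)$. Finally $b^2\leq CrM/p$, because $pM\geq r\Lambda^2$.

\section{Proof of Theorem \ref{thm_lower}}\label{app_lower}

Assume that $m_1=m$. Take $r$ disjoint blocks of $s$ rows each, and call the intersection of a block and a column a cell. Let $M_0$ equal $\pm\delta$ on each of the $rM$ cells, with independent uniform signs, and zero elsewhere. Then $M_0\in\mathcal A(r,a)$ if $\delta\leq a$. It suffices to prove each statement for this random $M_0$.

Suppose that the two laws of the observations in a cell have the form $qP_0+(1-q)P_\pm$. Call the cell blind if its observations come from $P_0$. Given all observations and the set of blind cells, the signs of the blind cells are independent and uniform.

For each cell, at least one of the two signs would give the estimator an error of at least $\delta$ on half of the entries of the cell. Fix such a sign, as a function of the estimator. Call the cell missed if it is blind and has this sign. The cells are then missed independently, each with probability $q/2$. In particular, at least $rMq/4$ cells are missed with probability at least $q/4$.

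(i) Take $s=\lfloor1/p\rfloor$ and $\delta=a$. A cell without observations is blind, so we can take $q=(1-p)^s\geq e^{-2}$. Each missed cell gives at least $s/2\geq1/(4p)$ errors.

(ii) Take $s=\lfloor m/r\rfloor$ and $\delta=a\wedge\frac\sigma2\sqrt{r/(pm)}$. The Kullback--Leibler divergence between the two laws is $2ps\delta^2/\sigma^2\leq1/2$. By Pinsker's inequality their total variation distance is at most $1/2$, so we can take $q=1/2$. Each missed cell gives at least $m/(4r)$ errors.

(iii) Put $\varepsilon=r\log(pm)/(pm)\leq1$. Take $s=\lfloor\log(pm)/(4p)\rfloor$ and $\delta=a$. Then $\varepsilon m/8\leq rs\leq m$ and $q=(1-p)^s\geq(pm)^{-1/2}\geq\varepsilon/r$.

Fix $\lceil r/2\rceil$ blocks. A column has a missed cell in these blocks with probability at least $1-e^{-\varepsilon/4}\geq\varepsilon/8$. For $pm$ large we have $M\varepsilon/8\geq16r$. By Chernoff's bound, at least $M\varepsilon/16$ columns have such a cell, except with probability $e^{-2r}$. With probability at least $1-2^re^{-2r}\geq1/2$, this holds for all choices of the blocks.

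A cover with more than $rs/4$ rows contains at least $\varepsilon mM/32$ entries. For any other cover, there are $\lceil r/2\rceil$ blocks in each of which fewer than half of the rows are covered. Every column with a missed cell in one of them must then belong to the cover. This gives at least $\varepsilon mM/16$ entries, and $\varepsilon mM=rM\log(pm)/p$.

\section{Proof of Lemma \ref{lem_width}}\label{app_width}

We use the following form of Warren's theorem \cite{Warren,Alon}.

\begin{proposition}\label{warren}
Any $n$ real polynomials of degree at most two in $D$ variables realize at most $\exp\{CD\log(2+n/D)\}$ sign vectors in $\{-1,0,1\}^n$.
\end{proposition}

Let $\mathcal T$ be the set of matrices $B_A$ with $\rank(B)\leq k$ and $\Vert B_A\Vert_2=1$. Consider a finite $\epsilon$-separated subset of $\mathcal T$ of cardinality $\exp(h)$, where $0<\epsilon\leq2$. A standard Gaussian linear form takes different signs at two of its points with probability at least $\epsilon/\pi$. By a union bound over pairs, there are $n=\lceil2\pi h/\epsilon\rceil$ linear forms that give distinct sign vectors to all its points.

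Writing $B=UV^T$, these forms are quadratic polynomials in $D=kd$ variables. Proposition \ref{warren} gives $h\leq CD\log(2+n/D)$, and therefore $h\leq Ckd\log(4/\epsilon)$. The entropy integral of $\mathcal T\cup\{0\}$ is thus at most $C\sqrt{kd}$.

The process $B\mapsto\langle E,B\rangle$ has sub-Gaussian increments in the Frobenius norm. By Dudley's inequality \cite[Theorem 8.1.6]{Vershynin}, with probability at least $1-2e^{-u}$ its supremum is at most $C$ times the sum of the entropy integral and $\sqrt u$ times the diameter. This proves the lemma.

\section{Proof of Lemma \ref{lem_trans}}\label{app_trans}

Fix $u\in(0,1)$. Put $\mathcal S=\{e\in A:\ell_e(A')>u\}$, $f_e=\bP'\{e\in\mathcal S\}$ and $D=d\,(r+\bE'\rank(\hat M^{A'}))$. For $l\geq1$, let
\[
A_l=\{e\in A:\ 2^{-l}<f_e\leq2^{1-l}\},\qquad n_l=|A_l|.
\]
For $T\subset A_l$, let $k(T)$ be the least $k\geq1$ such that $T=\{e\in A_l:|B_e|>\sqrt u\}$ for some $B$ of rank at most $k$. By Proposition \ref{warren}, at most $\exp h(kd)$ sets have $k(T)=k$, where $h(t)=Ct\log(2+n_l/t)$. The function $h$ is increasing and concave, and we may assume $h(t)\geq t$.

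For each fixed $T$,
\[
\bE'\exp\big(|T|/3-|T\cap A'|\big)=\Big(e^{1/3}\,\frac{1+e^{-1}}2\Big)^{|T|}\leq1.
\]
By Jensen's inequality,
\[
\bE'\max_T\big\{|T|/3-|T\cap A'|-2h(k(T)d)\big\}\leq\log\sum_{k\geq1}e^{-h(kd)}\leq0.
\]
Take $T=\mathcal S\cap A_l$, for which $k(T)\leq r+\rank(\hat M^{A'})$. Since $\bE'|T|\geq2^{-l}n_l$ and $h$ is concave,
\[
2^{-l}n_l\leq3\,\bE'|\mathcal S\cap A_l\cap A'|+CD\log(2+n_l/D).
\]
The last term is at most $CDl+CD\log(2+2^{-l}n_l/D)\leq C'Dl+2^{-l}n_l/2$. So $2^{-l}n_l\leq6\,\bE'|\mathcal S\cap A_l\cap A'|+CDl$, and
\[
\sum_{e\in A}f_e^2\leq4\sum_{l\geq1}4^{-l}n_l\leq12\,\bE'|\mathcal S\cap A'|+CD.
\]
Now integrate over $u$. We have $\int_0^1|\mathcal S\cap A'|\,du=\sum_{e\in A'}\ell_e(A')\leq\Vert(\hat M^{A'}-M_0)_{A'}\Vert_2^2$. The lemma follows from \eqref{insample}, applied to $A'$.

\section{Proof of Lemma \ref{lem_gp}}

Put $\Gamma=I_\omega-K^\omega$, so that $0\preceq\Gamma\preceq I$ and $\bE\,\tr\,\Gamma=\df(K)$. On $\omega$ we have $\hat x=\Gamma y$ and $\hat x-x=-K^\omega x+\Gamma\xi$. By \eqref{facts},
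\[
\bE\sum_{i\in\omega}(\hat x_i-x_i)^2\leq q_K(x)+\df(K).
\]
Let $\hat x_i^-$ be the $i$-th coordinate of the estimate computed from $\omega\setminus i$. For $i\in\omega$, block inversion gives $(K^\omega y)_i=K^\omega_{ii}(y_i-\hat x_i^-)$. Equivalently,
\[
(1-\Gamma_{ii})(\hat x_i^--x_i)=(\hat x_i-x_i)-\Gamma_{ii}\xi_i.
\]
Considering the cases $\Gamma_{ii}\leq1/2$ and $\Gamma_{ii}>1/2$, we get
\[
\ell(\hat x_i^--x_i)\leq8(\hat x_i-x_i)^2+8\Gamma_{ii}^2\xi_i^2+2\Gamma_{ii}.
\]
If $i\notin\omega$, then $\hat x_i=\hat x_i^-$. Also $\hat x_i^-$ is independent of the event $i\in\omega$. Hence
\[
p\,\bE\,\ell(\hat x_i-x_i)\leq\bE\,\mathbf 1_{\{i\in\omega\}}\big\{\ell(\hat x_i-x_i)+\ell(\hat x_i^--x_i)\big\}.
\]
Summing over $i$ proves the lemma.

\section{Proof of Lemma \ref{lem_learn}}

Consider one round, and write $K=K_s$, $K^+=K_{s+1}$ and $H=H(K)$. By \eqref{mc},
\begin{equation}\label{G}
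\tfrac12(H+\mu K^{-1})\preceq G\preceq2(H+\mu K^{-1}).
\end{equation}
In particular $\tr(HB_t)\leq2\,\tr(GB_t)=2R$ for $t\geq1$.

1. We first bound the degrees of freedom. Let $K_{\omega\omega}$ be the principal submatrix on $\omega$, and put
\[
F(K)=\bE\log\det K_{\omega\omega}-\frac p2\log\det K.
\]
The first term is concave in $K$, with gradient $H(K)$. By \eqref{facts} we have $H(K)_{ii}\leq p(K^{-1})_{ii}$, so $\df(K)\geq p\,\tr(I-K^{-1})$. For $B\succeq0$ and $t>0$ it follows that
\[
t\frac{d}{dt}F(I+tB)=\df(I+tB)-\frac p2\tr\big(I-(I+tB)^{-1}\big)\geq\frac12\df(I+tB).
\]
Hence $F(K)\geq F(I)=0$ for $K\succeq I$. Since $\df(I+tB)$ is nondecreasing in $t$ and $\log2>2/3$, we also get
\[
F(I+B/2)\leq F(I+B)-\tfrac13\df(I+B/2).
\]
Next, $\tr(HB_0)\leq2\,\tr(GB_0)\leq2048\,\mu\,\rank(P)=\frac p2\rank(P)$. On the other hand, adding $B_0+\bar B$ increases $\log\det K$ by at least $\rank(P)\log33$. By concavity of the first term of $F$,
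\[
F(K+B_0+\bar B)\leq F(K)+\tr(H\bar B)\leq F(K)+2R.
\]
Taking $B=K-I+B_0+\bar B$ above, we obtain $F(K^+)\leq F(K)+2R-\frac13\df(K^+)$. Summing over the rounds gives $\sum_{s=1}^{2S}\df(K_s)\leq12RS$. This proves the first claim.

2. We have $0\preceq D_t\preceq I$, so $\exp(D_t)\preceq I+2D_t$. By the Golden--Thompson inequality, each step increases $\log\tr\exp(\sum_uD_u)$ by at most $2\,\tr(W_tD_t)$. Therefore $\Vert\sum_tD_t\Vert\leq\log d+2\sum_t\tr(W_tD_t)$.

For a column $x$ of $M_0$, let $x'$ be its orthogonal projection on $\cW$, and write $x'=A\zeta$. As $x$ ranges over the columns, the vectors $\zeta$ span a space of dimension at most $r$. Let $Q$ be the orthogonal projector onto this space. Since $g_t^TW_tg_t=z_t^TB_tz_t/R$, we get
\begin{equation}\label{regret}
\sum_t\theta_t\Vert Qg_t\Vert_2^2\leq\frac{r\nu\log d}\mu+\frac{2r}R\sum_t\theta_tz_t^TB_tz_t.
\end{equation}

3. For a column $x$ put $q=q_K(x)$, $\alpha=p\,\dist^2(x,\cW)$ and $H_t=H(K+B_t)$. Define
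\[
\psi(q)=\frac{q}{1+q/\nu},\qquad\rho_t=\frac{(x^TH_tx-\alpha)_+}q\ \text{ if }q>32\alpha,\qquad\rho_t=0\ \text{ otherwise}.
\]
Note that $\frac12(q\wedge\nu)\leq\psi(q)\leq q\wedge\nu$.

Condition on the past and on the index of the column used at step $t$. Call this column $x$, and let $\bE_t$ be the expectation over its set $\omega$ and its noise. The noise is centered with covariance at most $I$. We have $B_t\preceq K+B_t$, and \eqref{G} gives $\mu AA^T\preceq\mu G^{-1}\preceq2K$. So \eqref{facts} yields
\[
\bE_t\,z_t^TB_tz_t\leq q+\tr(HB_t)\leq q+2R,\qquad\mu\,\bE_t\Vert g_t\Vert_2^2\leq2q+2\mu\dim\cW.
\]
Using $\nu\geq R+p\dim\cW$ and $\theta_tz_t^TB_tz_t\leq\nu\wedge z_t^TB_tz_t$, we obtain
\begin{equation}\label{upper}
\bE_t\,\theta_t^{-1}\leq3(1+q/\nu),\qquad\bE_t\,\theta_tz_t^TB_tz_t\leq2\psi(q)+2R.
\end{equation}
Suppose that $q>32\alpha$. Since $H_t\preceq H\preceq pI$ and $\Vert x-x'\Vert_2^2=\alpha/p$,
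\[
\bE_t\langle Qg_t,\zeta\rangle=x^TH_tx'\geq\tfrac12(x^TH_tx-\alpha),\qquad\Vert\zeta\Vert_2^2=x'^TGx'\leq4(q+2\alpha)\leq5q.
\]
The Cauchy--Schwarz inequality gives $(\bE_t\langle Qg_t,\zeta\rangle)^2\leq\Vert\zeta\Vert_2^2\ \bE_t\theta_t^{-1}\ \bE_t\theta_t\Vert Qg_t\Vert_2^2$. Hence
\begin{equation}\label{lower}
\bE_t\,\theta_t\Vert Qg_t\Vert_2^2\geq\psi(q)\rho_t^2/60.
\end{equation}
This is trivially true also when $q\leq32\alpha$.

Given the past, the column used at step $t$ and the column drawn last have the same law. So, after taking expectations in \eqref{upper} and \eqref{lower}, we may let $x$ be the column drawn last, and we do so from now on. Let $\rho$ be the average of the $\rho_t$. From \eqref{regret} and Jensen's inequality,
\begin{equation}\label{rho}
4\,\bE\,\psi(q)\rho^2\leq\frac{960\,r}R\,\bE\,\psi(q)+960\,r+\frac{240\,r\nu\log d}{\mu n_0}.
\end{equation}

4. Let $q^+=q_{K^+}(x)$. Since $K^+\succeq\frac12(K+B_0+\bar B)$, we have $q^+\leq2q$ and
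\[
q^+\leq2x^TH(K+\bar B)x+2\mu\,x^T(K+B_0)^{-1}x.
\]
Put $\tilde x=K^{-1/2}x$. By the definition of $P$ and \eqref{G},
\[
\mu\,x^T(K+B_0)^{-1}x=\frac\mu{33}\Vert P\tilde x\Vert_2^2+\mu\Vert(I-P)\tilde x\Vert_2^2\leq\frac q{33}+\frac{x^TGx}{32}\leq\frac{3q}{32}.
\]
If $q>32\alpha$, convexity gives $x^TH(K+\bar B)x\leq\alpha+q\rho$. In that case
\[
q^+/q\leq2\rho+1/4\leq4\rho^2+1/2.
\]
The function $\phi(q)=\nu\log(1+q/\nu)$ is concave and increasing, and $q\phi'(q)=\psi(q)$. So $\phi(q^+)-\phi(q)\leq\psi(q)(4\rho^2-1/2)$ if $q>32\alpha$. Otherwise $\phi(q^+)-\phi(q)\leq\psi(q)\leq32(\alpha\wedge\nu)$. In both cases,
\[
\phi(q^+)-\phi(q)\leq-\tfrac12\psi(q)+4\psi(q)\rho^2+48(\alpha\wedge\nu).
\]
Let $\beta$ be the expression in braces in the statement of the lemma, and put $q_s=q_{K_s}(x)$. Since $960r/R<1/4$ and $n_0\geq n/(4S)$, \eqref{rho} gives
\begin{equation}\label{drift}
\bE\,\phi(q_{s+1})\leq\bE\,\phi(q_s)-\tfrac14\bE\,\psi(q_s)+C\beta.
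\end{equation}

5. As $K_s\succeq I$, we always have $q_s\leq2da^2$. With $T=4\log(d+da)$, it follows that
\[
\phi(q_s)\leq\{1+\log(1+q_s/\nu)\}\,\psi(q_s)\leq T\psi(q_s)\leq T\nu.
\]
So \eqref{drift} gives $\bE\,\phi(q_{s+1})\leq(1-\frac1{4T})\bE\,\phi(q_s)+C\beta$. Since $S\geq4T\log\nu$ and $\beta\geq1$, we get $\bE\,\phi(q_S)\leq T+4CT\beta\leq C'S\beta$. Summing \eqref{drift} over $s=S,\dots,2S-1$ now yields
\[
\frac1S\sum_{s=S}^{2S-1}\bE\,\psi(q_s)\leq C\beta.
\]
This proves the second claim.

\end{document}
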